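\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacy classes of wreath products]{Sharp bounds for the number of conjugacy classes of wreath products and permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite group with $k$ conjugacy classes and let $H$ be any permutation group of degree $n$. We prove that $X\wr H$ has at most $k^n$ conjugacy classes if $k\geq 3$, and at most $5^{n/2}$ if $k=2$. This settles a question of Garzoni and Gill for every $k$. For $k=2$ and $H$ semiprimitive, the bound $k^n$ holds with exactly five exceptions. The main step is to show that a permutation group of degree $n$ has at most $5^{n/4}$ conjugacy classes, which is best possible.
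\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $k(G)$ for the number of its conjugacy classes, or equivalently of its irreducible complex characters. By the $k(GV)$ theorem \cite{S}, the inequality $k(GV)\leq |V|$ holds whenever $V$ is a finite faithful $G$-module with $(|G|,|V|)=1$. The non-coprime $k(GV)$ problem of Guralnick and Tiep \cite{GT} asks how much of this survives when the orders have a common factor.

Imprimitive modules lead to wreath products $G=X\wr H$, where $X$ is a finite group and $H$ is a permutation group of degree $n$. Put $k:=k(X)$. The number $k(G)$ was estimated by Schmid \cite[Proposition 8.5d]{S} for regular cyclic $H$, and by Garzoni and Gill \cite[Lemma 4.3]{GG} for all regular $H$. In \cite[Question 2]{GG} it is asked whether $k(G)=O(k^n)$ for all transitive $H$.

The strongest result on this question known to us is due to Hung, Mar\'oti and Mart\'{\i}nez Madrid \cite{HMM}. They observed that the groups $H=C_2\wr C_{n/2}$ give a negative answer for $k=2$. They also proved that $k(G)\leq k^n$ if $X\neq1$, the group $H$ is semiprimitive, and $n$ or $k$ is sufficiently large. (A transitive group is \emph{semiprimitive} if its intransitive normal subgroups are all semiregular.)

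We show that for $k\geq3$ no hypothesis on $H$ or $n$ is needed. For $k=2$ we find the best general bound and all the semiprimitive exceptions.

\begin{thm}\label{thm:main}
Let $X$ be a nontrivial finite group with $k$ conjugacy classes, let $H$ be any permutation group of degree $n$, and let $G=X\wr H$.
\begin{enumerate}[\rm(i)]
\item If $k\geq 3$, then $k(G)\leq k^n$. Equality holds if and only if either $H=1$, or $k=3$ and $H$ is generated by pairwise disjoint transpositions.
\item If $k=2$, then $k(G)\leq 5^{n/2}$.
\item If $k=2$ and $H$ is semiprimitive, then $k(G)\leq 2^n$, unless $H=\SSS_n$ with $n=2,3,4,5,6$. In these cases $k(G)=5,10,20,36,65$, respectively.
\end{enumerate}
\end{thm}

The bound in (ii) is attained by $H=(C_2)^{n/2}$. Part (i) shows that the $k(GV)$ inequality passes to wreath products. Indeed, if $W$ is a $K$-module with $|W|\geq3$ and $k(KW)\leq|W|$, then $k((K\wr H)W^n)\leq |W|^n$ for every $H\leq\SSS_n$.

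Theorem \ref{thm:main} rests on the case $X=1$, which is an older problem. Kov\'acs and Robinson \cite{KR} proved that $k(H)\leq5^{n-1}$ for all $H\leq \SSS_n$. This was lowered to $2^{n-1}$ by Liebeck and Pyber \cite{LP}, to $3^{(n-1)/2}$ for $n\geq3$ by Mar\'oti \cite{Ma}, and to $5^{(n-1)/3}$ for $n\geq4$ by Garonzi and Mar\'oti \cite{GM}. In the other direction, $(\SSS_4)^{n/4}$ and $(D_8)^{n/4}$ have $5^{n/4}$ classes. It was verified in \cite{GM} that this value is not exceeded when all orbits have length at most $23$. We prove that it is never exceeded.

\begin{thm}\label{thm:perm}
Every permutation group $H$ of degree $n$ satisfies $k(H)\leq5^{n/4}$.
\end{thm}

For transitive $H$, the bounds in Theorem \ref{thm:main}(i) and (ii) can be improved by a factor of order $n$.

\begin{thm}\label{thm:trans}
In the notation of Theorem \ref{thm:main}, let $H$ be transitive. Then $k(G)<7k^n/n$ if $k\geq3$, and $k(G)<15\cdot 5^{n/2}/n$ if $k=2$. Moreover, as $n\to\infty$,
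\[
k(G)\leq (2+o(1))\frac{3^n}{n}\ \text{ if }k=3,\qquad
k(G)\leq (1+o(1))\frac{k^n}{n}\ \text{ if }k\geq4,
\]
uniformly in $X$ and $H$. The constants $2$ and $1$ are best possible.
\end{thm}

Our method is to count commuting pairs, weighted by their number of common fixed points. This compares a transitive group with a point or block stabilizer, to which induction applies. The closest earlier arguments are those of Keller \cite[Sections 2 and 3]{Ke}. He compares the class number of a group with that of a subgroup, and controls the error by counting invariant classes of a normal subgroup. We also use the filtration of the kernel of a block system from \cite{GM}.

Unlike the theorem of \cite{HMM}, our theorems depend on the classification of finite simple groups, through results quoted from \cite{GM,GG,LS}. Some of those results rely on computer calculations, but no new ones are needed here. For $k\geq25$ we obtain $k(G)\leq k^n$ without the classification (Remark \ref{rem:free}).

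Section \ref{sec:pairs} contains the counting lemmas, and Theorem \ref{thm:perm} is proved in Section \ref{sec:perm}. Parts (i) and (ii) of Theorem \ref{thm:main} follow in Section \ref{sec:wreath}, and Theorem \ref{thm:trans} in Section \ref{sec:trans}. Part (iii) of Theorem \ref{thm:main} is proved for primitive groups in Section \ref{sec:prim} and for the other semiprimitive groups in Section \ref{sec:semi}.

\section{A formula for $k(G)$}\label{sec:pairs}

For a finite group $L$, let $\cC(L)$ be the set of commuting pairs in $L\times L$, so that $|\cC(L)|=|L|\,k(L)$. We often use the inequality
\begin{equation}\label{eq:gal}
k(L)\leq k(N)\,k(L/N)\qquad\text{for } N\trianglelefteq L
\end{equation}
(see \cite{Ga}). If $L=V\rtimes L_0$ with $V$ abelian, then Clifford theory gives
\begin{equation}\label{eq:aff}
k(L)=\sum_{\chi}k(I_{L_0}(\chi)),
\end{equation}
where $\chi$ runs over representatives of the $L_0$-orbits on $\Irr(V)$ and $I_{L_0}(\chi)$ is the stabilizer of $\chi$.

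Suppose that $L$ acts on a finite set $\Gamma$. For $g,h\in L$, we write $f(g,h)$ for the number of fixed points of $\langle g,h\rangle$ on $\Gamma$, and $\sigma(g,h)$ for its number of orbits. In sums over pairs we often omit the arguments.

The first lemma is well known. It is the case of a finite set in the formula for the Euler number of an orbifold \cite{HH}.

\begin{lem}\label{lem:euler}
If $\gamma_1,\ldots,\gamma_r$ represent the orbits of $L$ on $\Gamma$, then
\[
\frac1{|L|}\sum_{(g,h)\in\cC(L)}f(g,h)=\sum_{i=1}^r k(L_{\gamma_i}).
\]
\end{lem}

\begin{proof}
Both sides equal $|L|^{-1}\sum_{\gamma\in\Gamma}|\cC(L_\gamma)|$.
\end{proof}

\begin{lem}\label{lem:formula}
Let $H\leq\SSS_n$, $G=X\wr H$ and $k=k(X)$. Then
\[
k(G)=\sum_{\chi}k(I_H(\chi))=\frac1{|H|}\sum_{(g,h)\in\cC(H)}k^{\sigma(g,h)},
\]
where $\chi$ runs over representatives of the $H$-orbits on $\Irr(X)^n$, and $\sigma$ refers to the action on $n$ points.
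\end{lem}

\begin{proof}
The first equality is \cite[Lemma 2.1]{HMM}. The second follows from Lemma \ref{lem:euler}, since $\langle g,h\rangle$ fixes exactly $k^{\sigma(g,h)}$ elements of $\Irr(X)^n$.
\end{proof}

The next inequality drives our inductions.

\begin{lem}\label{lem:key}
Let $L$ be transitive on $\Gamma$, let $\gamma\in\Gamma$, and let $F>0$ be real. If $w$ is a nonnegative function on $\cC(L)$ which is invariant under simultaneous conjugation, then
\[
\frac1{|L|}\sum_{\cC(L)}w\ \leq\ \frac1F\cdot\frac1{|L_\gamma|}\sum_{\cC(L_\gamma)}w\ +\ \frac1{|L|}\sum_{\substack{\cC(L)\\ f<F}}\Big(1-\frac fF\Big)w.
\]
\end{lem}

\begin{proof}
By transitivity and invariance, $\sum_{\cC(L)}fw=|\Gamma|\sum_{\cC(L_\gamma)}w$. Write $w=(f/F)w+(1-f/F)w$, sum over $\cC(L)$, and discard the terms $(1-f/F)w$ with $f\geq F$.
\end{proof}

\section{Bounding the class number of a permutation group}\label{sec:perm}

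This section is devoted to Theorem \ref{thm:perm}. Let $p(n)$ be the number of partitions of $n$, and recall that $p(n)<e^{\pi\sqrt{2n/3}}$ by \cite{Er}. We need two results of Garonzi and Mar\'oti.

\begin{lem}[{\cite[Corollary 3.2 and Lemma 5.1]{GM}}]\label{lem:GM}
Let $L\leq\SSS_n$.
\begin{enumerate}[\rm(i)]
\item If $L$ is subnormal in a primitive group of degree $n$, then $k(L)\leq p(n)$.
\item If $n\leq23$, then $k(L)\leq5^{n/4}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:sub}
Let $L$ be subnormal in a primitive group $A$ of degree $b\geq5$. Then $k(L)\leq5^{(b-1)/4}$, unless $b\leq11$ and $L=\SSS_b$.
\end{lem}

\begin{proof}
We have $p(b)\leq5^{(b-1)/4}$ for $b\geq12$. This follows from the estimate above for $b\geq43$, and from a table of $p$ otherwise. By Lemma \ref{lem:GM}(i) we may thus assume that $b\leq11$. Then $A$ is almost simple or affine, and the possibilities are listed in \cite{Sims}.

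Let $A$ be almost simple and $1\neq L\neq\SSS_b$. Then $L$ contains the socle of $A$, and \cite{Atlas} shows that $k(L)\leq k(\AAA_b)$. For $b=5,\ldots,11$ we have $k(\AAA_b)=5,7,9,14,18,24,31$, which is at most $5^{(b-1)/4}$ in each case.

Let $A$ be affine, with translation group $V$. If $b$ is prime, then $k(L)\leq b$. If $b=8$, then either $L\leq V$ or $L$ is one of $\AGL_1(8)$, $\mathrm{A\Gamma L}_1(8)$, $\AGL_3(2)$, so $k(L)\leq11$. Finally, let $b=9$. Every subgroup of $\GL_2(3)$ has at most $8$ classes, so $k(L)\leq 3\cdot8$ if $V\not\leq L$. The case $L=V$ is clear. If $L=V\rtimes L_0$ with $L_0\neq1$, then $L_0$ has at most five orbits on the nontrivial characters of $V$, and their stabilizers embed in $\SSS_3$. Hence $k(L)\leq8+5\cdot3$ by \eqref{eq:aff}.
\end{proof}

Let $L$ be a normal subgroup of a finite group $D$, and let $x,y\in D$. Put
\[
\kappa_{x,y}(L):=\frac{|\cC(D)\cap(Lx\times Ly)|}{|L|},
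\]
and let $\kappa_x(L)$ be the number of conjugacy classes of $L$ fixed by $x$. For a quotient $L/M$ with $M\trianglelefteq D$, these numbers are computed in $D/M$. The number $\kappa_x(L)$ is the parameter studied in \cite{Ke}, where the first formula below can also be found.

\begin{lem}\label{lem:kappa}
With this notation, the following hold.
\begin{enumerate}[\rm(i)]
\item $\kappa_x(L)=\kappa_{x,1}(L)=|L|^{-1}\sum_{x'\in Lx}|\bC_L(x')|$.
\item $\kappa_{x,y}(L)\leq\min\{\kappa_x(L),\kappa_y(L)\}\leq k(L)$.
\item If $M\leq L$ is normal in $D$, then
\[
\kappa_{x,y}(L)\leq\kappa_{x,y}(L/M)\cdot\max_{x'\in Lx,\ y'\in Ly}\kappa_{x',y'}(M).
\]
In particular, $\kappa_x(L)\leq\kappa_x(L/M)\cdot\max_{x'\in Lx}\kappa_{x'}(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $z\in L$ commutes with exactly $|\bC_L(z)|$ elements of $Lx$ if $x$ fixes the class $z^L$, and with none otherwise. This gives (i). Any $x'\in Lx$ commutes with at most $|\bC_L(x')|$ elements of $Ly$, and (ii) follows by symmetry. For (iii), sort the commuting pairs in $Lx\times Ly$ by their images in $\cC(D/M)$. The last assertion is the case $y=1$, combined with (i) and (ii).
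\end{proof}

\begin{notation}\label{not:blocks}
Let $H$ be transitive and imprimitive. Let $\Sigma$ be a system of $m$ minimal nontrivial blocks of size $b$, let $\Delta\in\Sigma$, and let $N$ be the kernel of $H$ on $\Sigma$. The setwise stabilizer $H_\Delta$ induces a primitive group on $\Delta$, in which the group $N^\Delta$ induced by $N$ is normal. Put
\[
v:=\sqrt2,\quad 2,\quad 24^{1/3},\quad \sqrt{2k(\AAA_b)}
\]
for $b=2$, $b=3$, $b=4$, $b\geq5$, respectively.
\end{notation}

\begin{lem}\label{lem:cycle}
In Notation \ref{not:blocks}, assume that $b\leq4$ or $N^\Delta=\SSS_b$. Let $M\trianglelefteq N$ be normalized by $x\in H$, and let $(\Delta_1,\ldots,\Delta_\ell)$ be a cycle of $x$ on $\Sigma$ with $\ell\geq2$. If $L$ is the group induced by $M$ on $\Delta_1\cup\cdots\cup\Delta_\ell$, then $\kappa_x(L)\leq v^\ell$.
\end{lem}

\begin{proof}
We regard $x$ as a permutation of $\Delta_1\cup\cdots\cup\Delta_\ell$. The groups $L_i$ induced by $L$ on the $\Delta_i$ are conjugate under $\langle x\rangle$. For $x'\in Lx$, an element of $\bC_L(x')$ is determined by its restriction to $\Delta_1$. So $\kappa_x(L)\leq|L_1|\leq b!$, as in \cite[Lemma 2.3]{Ke}. This suffices if $b=2$, or if $b\leq4$ and $\ell\geq3$.

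Let $b\in\{3,4\}$ and $\ell=2$. We may assume that $|L_1|>v^2$. Since $24^{2/3}>8$, this means that $L_1=\SSS_3$ if $b=3$, and $L_1\in\{\AAA_4,\SSS_4\}$ if $b=4$. Let $M_1\trianglelefteq L_1$ consist of the elements of $L$ which are trivial on $\Delta_2$. If $M_1=1$, then $\kappa_x(L)\leq k(L_2)\leq v^2$.

Suppose that $M_1\neq1$. Every automorphism of $L_1/M_1$ is induced by an element of $\SSS_b$. By Goursat's lemma we may therefore identify $\Delta_2$ with $\Delta_1$ so that
\[
L=\{(y_1,y_2)\in L_1\times L_1: M_1y_1=M_1y_2\}.
\]
The class of $(y_1,y_2)$ can be fixed by $x$ only if $y_1$ and $y_2$ have the same cycle type. The table gives the number of classes of $L$ for each common cycle type, with $V_4$ the normal four-subgroup of $\SSS_4$.
\[
\begin{array}{cc|ccccc|c}
L_1&M_1&1&(2)&(2,2)&(3)&(4)&\text{total}\\ \hline
\SSS_3&\SSS_3&1&1&0&1&0&3\\
\SSS_3&\AAA_3&1&1&0&2&0&4\\
\AAA_4&\AAA_4&1&0&1&4&0&6\\
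\AAA_4&V_4&1&0&3&2&0&6\\
\SSS_4&\SSS_4&1&1&1&1&1&5\\
\SSS_4&\AAA_4&1&1&1&2&1&6\\
\SSS_4&V_4&1&1&2&1&1&6
\end{array}
\]
Each total is at most $v^2$. (The second row is \cite[Example 2.4]{Ke}.)

Finally, let $b\geq5$. We may assume that $L\neq1$, so each $L_i$ is $\AAA_b$ or $\SSS_b$. The group $L^0:=L\cap(\AAA_b)^\ell$ contains $L'$, so it is a subdirect subgroup of $(\AAA_b)^\ell$. It is therefore a direct product of full diagonal subgroups with disjoint supports. Every $x'\in Lx$ permutes these simple factors transitively. An $x'$-invariant class of $L^0$ is thus determined by its component in one factor, and $\kappa_{x'}(L^0)\leq k(\AAA_b)$. The group $L/L^0$ embeds in $(C_2)^\ell$ with $x$ permuting the coordinates cyclically, so $\kappa_x(L/L^0)\leq2$. Lemma \ref{lem:kappa}(iii) gives $\kappa_x(L)\leq v^2\leq v^\ell$.
\end{proof}

\begin{prop}\label{prop:lifts}
In Notation \ref{not:blocks}, assume that $b\leq4$ or $N^\Delta=\SSS_b$. Let $x,y\in H$ commute modulo $N$, and let $f$ be the number of blocks fixed by both. Then
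\[
\kappa_{x,y}(N)\leq p(b)^f\,v^{m-f}.
\]
\end{prop}

\begin{proof}
Let $\Sigma_1,\ldots,\Sigma_r$ be the orbits of $D:=\langle N,x,y\rangle$ on $\Sigma$. Let $N_i$ consist of the elements of $N$ which are trivial on every block in $\Sigma_1\cup\cdots\cup\Sigma_i$. Then $N=N_0\geq\cdots\geq N_r=1$ is a series of normal subgroups of $D$. By Lemma \ref{lem:kappa},
\[
\kappa_{x,y}(N)\leq\prod_{i=1}^r\ \max_{x'\in Nx,\ y'\in Ny}\ \min\{\kappa_{x'}(N_{i-1}/N_i),\ \kappa_{y'}(N_{i-1}/N_i)\}.
\]
If $|\Sigma_i|=1$, then $N_{i-1}/N_i$ is isomorphic to a normal subgroup of $N^\Delta$. The $i$th factor is then at most $p(b)$, by Lemma \ref{lem:GM}(i).

Let $|\Sigma_i|>1$. The group induced by $D$ on $\Sigma_i$ is abelian and transitive, hence regular. So one of $x$ and $y$, say $x$, fixes no block in $\Sigma_i$. Refine $N_{i-1}\geq N_i$ by taking successive kernels on the cycles of $x$ in $\Sigma_i$. The terms of this series are normal in $\langle N,x\rangle$, and Lemma \ref{lem:cycle} applies to each of its factors and each element of $Nx$. By Lemma \ref{lem:kappa}(iii), we get $\kappa_{x'}(N_{i-1}/N_i)\leq v^{|\Sigma_i|}$ for all $x'\in Nx$, as required.
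\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
We use induction on $n$. By Lemma \ref{lem:GM}(ii), we may assume that $n\geq24$. The bound holds for every intransitive group of degree $n$, by induction and \eqref{eq:gal} applied to the kernel on an orbit. It holds for primitive groups by Lemma \ref{lem:sub}. We may therefore adopt Notation \ref{not:blocks}, and we have
\[
k(H/N)\leq5^{m/4},\qquad k(H_\Delta)\leq5^{n/4}.
\]

Taking successive kernels on the blocks gives a normal series of $N$ with $m$ factors, each isomorphic to a normal subgroup of $N^\Delta$. If they all have at most $5^{(b-1)/4}$ classes, then $k(H)\leq5^{(b-1)m/4}\,5^{m/4}=5^{n/4}$. By Lemma \ref{lem:sub}, we may thus assume that either $b\leq4$, or $5\leq b\leq11$ and $N^\Delta=\SSS_b$.

Apply Lemma \ref{lem:key} to the action on $\Sigma$, with $w=1$ and $F=2$. A pair $(Nx,Ny)\in\cC(H/N)$ has $|N|\,\kappa_{x,y}(N)$ preimages in $\cC(H)$. Proposition \ref{prop:lifts} therefore yields
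\begin{equation}\label{eq:half}
k(H)\leq\tfrac12k(H_\Delta)+k(H/N)\,v^{m-1}\max\{v,\tfrac12p(b)\}.
\end{equation}
Write the last summand as $E\cdot5^{n/4}$, and put $\rho:=v\cdot5^{-(b-1)/4}$. We are done if $E\leq1/2$.

Let $5\leq b\leq11$, so that $m\geq3$. By Lemma \ref{lem:sub}, we have $\rho^2\leq2\cdot5^{-(b-1)/4}\leq2/5$. Also $p(b)/2\leq5^{b/4}/2<5^{(b-1)/4}$. Hence $E\leq\rho^{m-1}\leq2/5$.

If $b\leq4$, then $p(b)/2\leq v$, so $E\leq\rho^m$. For $b=4$ we have $m\geq6$ and $E\leq576/5^{9/2}<1/2$. For $b=3$ we have $m\geq8$ and $E\leq(4/5)^4<1/2$.

For $b=2$ we have $m\geq12$ and $E\leq(4/5)^3=0.512$. Here $k(H_\Delta)\leq2\cdot5^{(n-2)/4}$, by induction and \eqref{eq:gal} applied to the kernel of $H_\Delta$ on $\Delta$. So \eqref{eq:half} gives $k(H)\leq(5^{-1/2}+0.512)\,5^{n/4}<5^{n/4}$.
\end{proof}

\section{Bounding $k(X\wr H)$ for arbitrary $H$}\label{sec:wreath}

We now prove parts (i) and (ii) of Theorem \ref{thm:main}. Let $H$ be a permutation group on a set $\Omega$ of size $n$. Let $s(g,h):=n-f(g,h)$ be the number of points moved by $\langle g,h\rangle$, and put
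\[
W_H(t):=\frac1{|H|}\sum_{(g,h)\in\cC(H)}t^{s(g,h)}\qquad(0<t<1).
\]
Since $\sigma\leq n-s/2$, Lemma \ref{lem:formula} gives
\begin{equation}\label{eq:W}
k(X\wr H)\leq k^n\,W_H(k^{-1/2}).
\end{equation}
Theorem \ref{thm:main} needs only the case $t=3^{-1/2}$ of the next result. Larger values of $t$ are used in Section \ref{sec:trans}.

\begin{prop}\label{prop:W}
Let $3^{-1/2}\leq t\leq0.58$ and $\lambda:=\sqrt{(1+3t^2)/2}$. Then $W_H(t)\leq\lambda^n$. The inequality is strict if $H$ has an orbit of length at least $3$.
\end{prop}

\begin{proof}
We use induction on $n$, noting that $\lambda\geq1$.

Suppose first that $H$ is transitive. Then $W_H(t)=1$ if $n=1$, and $W_H(t)=\lambda^2$ if $n=2$. For $n\in\{3,4\}$ we have the following values.
\[
\begin{array}{c|l@{\qquad}c|l}
H&|H|\,W_H(t)&H&|H|\,W_H(t)\\ \hline
\AAA_3&1+8t^3&D_8&1+6t^2+33t^4\\
\SSS_3&1+9t^2+8t^3&\AAA_4&1+32t^3+15t^4\\
C_4,\ V_4&1+15t^4&\SSS_4&1+18t^2+32t^3+69t^4
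\end{array}
\]
In each case $W_H(t)\leq W_H(0.58)<0.94$. For $n\geq5$, take $\omega\in\Omega$ and apply Lemma \ref{lem:key} with $w=t^s$ and $F=2$. This gives
\begin{equation}\label{eq:step}
W_H(t)\leq\tfrac12W_{H_\omega}(t)+k(H)\max\{t^n,\tfrac12t^{n-1}\}.
\end{equation}
By induction and Theorem \ref{thm:perm}, the right-hand side is at most $\frac12\lambda^{n-1}+(5^{1/4}t)^n$. This is less than $\lambda^n$, because $(5^{1/4}\cdot0.58)^5<1/2$.

Now let $H$ be intransitive. Choose a random subset $S$ of $\Omega$ by including each point independently with probability $1-t$, and let $H_{(S)}$ be its pointwise stabilizer. A pair $(g,h)\in\cC(H)$ lies in $\cC(H_{(S)})$ with probability $t^{s(g,h)}$. Therefore
\begin{equation}\label{eq:exp}
W_H(t)=\mathbb E\,\frac{k(H_{(S)})}{|H:H_{(S)}|},
\end{equation}
and the same identity holds for every permutation group.

Let $\Omega_2$ be a longest orbit of $H$, let $\Omega_1$ be its complement, and put $S_i:=S\cap\Omega_i$. The kernel $K$ of $H$ on $\Omega_2$ is faithful on $\Omega_1$. Let $L$ be the group induced by $H_{(S_1)}$ on $\Omega_2$. Then $H_{(S)}/K_{(S_1)}\cong L_{(S_2)}$, and
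\[
|H:H_{(S)}|=|H:H_{(S_1)}|\,|L:L_{(S_2)}|\geq|K:K_{(S_1)}|\,|L:L_{(S_2)}|.
\]
It follows from \eqref{eq:gal} that
\[
\frac{k(H_{(S)})}{|H:H_{(S)}|}\leq\frac{k(K_{(S_1)})}{|K:K_{(S_1)}|}\cdot\frac{k(L_{(S_2)})}{|L:L_{(S_2)}|}.
\]
For fixed $S_1$, the mean of the last factor is $W_L(t)\leq\lambda^{|\Omega_2|}$, by \eqref{eq:exp} and induction. Averaging over $S_1$ gives $W_H(t)\leq W_K(t)\lambda^{|\Omega_2|}\leq\lambda^n$. If $|\Omega_2|\geq3$, then $W_L(t)<\lambda^{|\Omega_2|}$ when $S_1$ is empty. This event has positive probability, so the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
If $k=2$, then $X=C_2$ and $G\leq\SSS_{2n}$. So (ii) follows from Theorem \ref{thm:perm}.

Let $k\geq3$. By \eqref{eq:W} and Proposition \ref{prop:W},
\[
k(G)/k^n\leq W_H(k^{-1/2})\leq W_H(3^{-1/2})\leq1.
\]
Suppose that equality holds throughout and $H\neq1$. Then $W_H$ is strictly increasing, so $k=3$. Moreover, all orbits of $H$ have length at most $2$, so $H$ is elementary abelian, of order $2^r$ say. There are $r$ orbits of length $2$ on whose union $\Lambda$ the group $H$ is faithful. The induced group $H^\Lambda$ is generated by $r$ disjoint transpositions, so $W_{H^\Lambda}(3^{-1/2})=1$. If $H$ moved a point outside $\Lambda$, we would have $W_H(3^{-1/2})<W_{H^\Lambda}(3^{-1/2})$. Hence $H$ has the stated form. The converse holds because $k(X\wr C_2)=k(k+3)/2=9$ when $k=3$.
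\end{proof}

\begin{rem}\label{rem:free}
The bound $k(H)\leq5^{n-1}$ of \cite[Theorem 1.2]{KR} is independent of the classification. Inserting it in \eqref{eq:step} gives $W_H(1/5)\leq\frac12W_{H_\omega}(1/5)+\frac12$ for every transitive $H$ of degree at least $2$. The same induction then shows that $W_H(1/5)\leq1$ for all $H$. By \eqref{eq:W}, this proves $k(X\wr H)\leq k^n$ for all $H$ and all $k\geq25$ without the classification.
\end{rem}

\section{Transitive groups}\label{sec:trans}

To gain a factor of order $n$, we use Lemma \ref{lem:key} again, now with $F$ proportional to $n$.

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Take $w=k^\sigma$ in Lemma \ref{lem:key}. We have $\sigma\leq(n+f)/2$, and $zk^{-z/2}\leq2/(e\ln k)$ for all $z\geq0$. Using the latter with $z=F-f$, together with Theorem \ref{thm:perm}, we obtain
\[
k(G)\leq\frac1F\Big(k(X\wr H_\omega)+\frac{2}{e\ln k}\,5^{n/4}\,k^{(n+F)/2}\Big).
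\]
Here $H_\omega$ acts on all $n$ points, and $k(X\wr H_\omega)$ is bounded by Theorem \ref{thm:main}(i) or (ii).

For $k\geq3$, take $F=n/4$. Since $5^2<k^3$, we get
\[
k(G)\leq4\Big(1+\frac{2}{e\ln3}\Big)\frac{k^n}{n}<\frac{7k^n}{n}.
\]
For $k=2$, take $F=n/7$. Since $2^{16}<5^7$, we get
\[
k(G)\leq7\Big(1+\frac{2}{e\ln2}\Big)\frac{5^{n/2}}{n}<\frac{15\cdot5^{n/2}}{n}.
\]

For the asymptotic statements, let $t$ and $\lambda$ be as in Proposition \ref{prop:W}, and let $0<u\leq3^{-1/2}$. Then $W_{H_\omega}(u)\leq1$, and $u^s\leq(u/t)^{n-F}t^s$ whenever $f<F$. Lemma \ref{lem:key} with $w=u^s$ gives
\begin{equation}\label{eq:tail}
W_H(u)\leq\frac1F+\Big(\frac ut\Big)^{n-F}\lambda^n.
\end{equation}
Let $n$ be large and put $\epsilon:=n^{-1/3}$.

If $k\geq4$, take $u=1/2$, $t=3^{-1/2}$ and $F=(1-\epsilon)n$. By \eqref{eq:W} and \eqref{eq:tail},
\[
\frac{k(G)}{k^n}\leq\frac1{(1-\epsilon)n}+\Big(\frac{\sqrt3}2\Big)^{\epsilon n}=\frac{1+o(1)}n.
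\]
If $k=3$, take $u=3^{-1/2}$, $t=ue^{2\epsilon}$ and $F=(1/2-\epsilon)n$. Then $t\leq0.58$, as $n$ is large, and $\lambda^2=e^{2\epsilon}\cosh(2\epsilon)\leq e^{2\epsilon+2\epsilon^2}$. Hence
\[
\frac{k(G)}{3^n}\leq\frac1{(1/2-\epsilon)n}+e^{-\epsilon^2n}=\frac{2+o(1)}n.
\]

Finally, Lemma \ref{lem:formula} shows that $k(G)\geq k^n/n$ when $H$ is regular. For $H=C_2\wr C_{n/2}$ we have $G=(X\wr C_2)\wr C_{n/2}$, so the same estimate gives $k(G)\geq2\cdot3^n/n$ when $k=3$. Neither constant can therefore be lowered.
\end{proof}

\section{Primitive groups}\label{sec:prim}

In the last two sections, $X=C_2$ and $G=C_2\wr H$. Our aim here is the primitive case of Theorem \ref{thm:main}(iii).

\begin{thm}\label{thm:prim}
If $H$ is primitive of degree $n$, then $k(G)\leq2^n$, unless $H=\SSS_n$ and $2\leq n\leq6$.
\end{thm}

Put $\ind(g,h):=n-\sigma(g,h)$. By Lemma \ref{lem:formula},
\begin{equation}\label{eq:two}
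k(G)=\sum_Sk(H_S)=\frac{2^n}{|H|}\sum_{(g,h)\in\cC(H)}2^{-\ind(g,h)},
\end{equation}
where $S$ runs over representatives of the $H$-orbits on subsets of $\Omega$, and $H_S$ is the setwise stabilizer. Let $\mu$ be the minimal degree of $H$, that is, the least size of the support of a nonidentity element. Put
\[
T(\mu):=2^{\lceil3\mu/4\rceil-1}.
\]
Thus $T(6)=16$, $T(7)=32$, $T(11)=256$ and $T(16)=2048$.

\begin{lem}\label{lem:crit}
If $H$ is transitive, $\mu\geq6$ and $k(H)\leq T(\mu)$, then $k(G)\leq2^n$.
\end{lem}

\begin{proof}
Let $B=\langle g,h\rangle$. The orbit-counting lemma gives $\ind(g,h)\geq\mu(1-1/|B|)$. So the pairs with $|B|\geq4$ contribute at most $k(H)2^{-\lceil3\mu/4\rceil}\leq1/2$ to $k(G)/2^n$ in \eqref{eq:two}.

A subgroup of order $2$ is generated by three pairs, each with $\ind\geq3$. A subgroup of order $3$ is generated by eight pairs, each with $\ind\geq4$. The pairs with $|B|\leq3$ therefore contribute at most $(1+\frac38(|H|-1))/|H|$. This is at most $1/2$, since $|H|\geq n\geq6$.
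\end{proof}

Following \cite{HMM}, we call $H$ \emph{large base} if $(\AAA_m)^r\leq H\leq\SSS_m\wr\SSS_r$ acting on $r$-tuples of $\ell$-subsets of an $m$-set, where $m\geq5$, $r\geq1$ and $1\leq\ell<m/2$. We collect the results on primitive groups that we need.

\begin{lem}\label{lem:known}
Let $H$ be primitive of degree $n\geq9$ and not large base. Then $\mu\geq\max\{6,n/3\}$. If the socle of $H$ is nonabelian, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $k(H)<n/2$.
\item $k(H)\leq15$, or else $n\geq22$ and $k(H)\leq n+2$.
\item $n\geq121$ and $k(H)<n^{1.31}$.
\item $k(H)<n^{1.9}$, and $\PSL_d(q)^r\leq H\leq\mathrm{P\Gamma L}_d(q)\wr\SSS_r$ acts on $r$-tuples of projective points, for some $r\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound $\mu\geq n/3$ is \cite[Theorem 2]{LS}. The bound $\mu\geq6$ is classical (see \cite[Section 3.3]{DM}), and can also be read off from \cite[Theorem 4]{BG}. The rest is \cite[Theorem 1.1]{GG}. Item (b) covers the groups in \cite[Table 1]{GG}, and item (c) covers the product actions built from them.
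\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
We distinguish four cases.

\medskip
I. \emph{Suppose that $n\leq8$ or $H\geq\AAA_n$.} The case $n=1$ is trivial. For the primitive groups with $2\leq n\leq6$, the first formula in \eqref{eq:two} gives the following values.
\[
\begin{array}{c|ccccccc}
H&\SSS_2&\AAA_3&\SSS_3&\AAA_4&\SSS_4&C_5&D_{10}\\
n&2&3&3&4&4&5&5\\
k(G)&5&8&10&16&20&16&20\\ \hline
H&\AGL_1(5)&\AAA_5&\SSS_5&\PSL_2(5)&\PGL_2(5)&\AAA_6&\SSS_6\\
n&5&5&5&6&6&6&6\\
k(G)&22&24&36&32&37&40&65
\end{array}
\]
If $n\geq7$ and $H\geq\AAA_n$, then $H$ has $n+1$ orbits on subsets. Theorem \ref{thm:perm} gives $k(G)\leq(n+1)\lfloor5^{n/4}\rfloor\leq2^n$.

Consider the other groups of degree $7$ or $8$. If $H\leq\AGL_1(7)$, or if $H$ is $\PSL_2(7)$ or $\PGL_2(7)$ of degree $8$, then $\mu\geq6$ and $k(H)\leq9$, so Lemma \ref{lem:crit} applies. For $\PSL_3(2)$ of degree $7$ we have $k(G)=2(6+5+5+5+3)=48$. An affine primitive group of degree $8$ contains $\AGL_1(8)$, which has $(256+7\cdot16+48\cdot4)/56=10$ orbits on subsets. In this case $k(G)\leq10\cdot25<2^8$, by Theorem \ref{thm:perm}.

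From now on $n\geq9$ and $H\not\geq\AAA_n$. Except for the affine groups of degree $16$, we verify the hypotheses of Lemma \ref{lem:crit}.

\medskip
II. \emph{Suppose that $H$ is large base.} Then $(r,\ell)\neq(1,1)$. As $H$ embeds in $\SSS_{mr}$, Theorem \ref{thm:perm} gives $k(H)\leq5^{mr/4}$.

Let $r=1$. A permutation sending $i$ to $j\neq i$ moves every $\ell$-set containing exactly one of $i$ and $j$. So $\mu\geq2\binom{m-2}{\ell-1}\geq2(m-2)\geq6$, and $5^{m/4}\leq2^{3(m-2)/2-1}\leq T(\mu)$.

Let $r\geq2$ and $c=\binom m\ell$. A nonidentity element of $(\SSS_m)^r$ moves at least $2c^{r-1}$ points, and an element outside $(\SSS_m)^r$ fixes at most $c^{r-1}$ points. So $\mu\geq2m^{r-1}\geq mr\geq10$, and $5^{mr/4}\leq2^{3mr/4-1}\leq T(\mu)$.

\medskip
III. \emph{Suppose that $H=V\rtimes H_0$ is affine}, with $n=q^d$ and $q$ prime. Then $\mu\geq n-n/q\geq6$. If $d=1$, then $n\geq11$ and $k(H)\leq n\leq T(n-1)$.

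Let $d\geq2$ and $n\notin\{9,16,32\}$. By Lemma \ref{lem:GM}(i), it suffices to show that $p(n)\leq T(\mu)$. For $n=25,27,49,64$ this follows from the values $p(n)=1958$, $3010$, $173525$, $1741630$. Otherwise, either $n\geq81$ is odd and $T(\mu)\geq2^{n/2-1}$, or $n\geq128$ and $T(\mu)\geq2^{3n/8-1}$. In both cases $p(n)<2^{3.71\sqrt n}\leq T(\mu)$.

If $n=32$, then $H_0$ is $C_{31}$, $C_{31}\rtimes C_5$ or $\GL_5(2)$, so $k(H)\leq32\cdot31<T(16)$. If $n=9$, then the irreducible group $H_0$ has no orbit of length $1$ or $2$ on the nontrivial characters of $V$, so it has at most two orbits on them. As in Lemma \ref{lem:sub}, we get $k(H)\leq8+2\cdot3<T(6)$.

Let $n=16$. Every subgroup of $\GL_4(2)\cong\AAA_8$ has at most $25$ classes. Each nontrivial orbit of $H_0$ on $\Irr(V)$ generates $\Irr(V)$, so there are at most three such orbits, and $k(H)\leq100$ by \eqref{eq:aff}. A pair other than $(1,1)$ has $f\leq8$, and then $2^{-\ind}\leq2^{f/2-8}\leq(1+2f)/256$. By \eqref{eq:two} and Lemma \ref{lem:euler},
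\[
\frac{k(G)}{2^{16}}\leq\frac1{|H|}+\frac{k(H)+2k(H_0)}{256}\leq\frac1{16}+\frac{150}{256}<1.
\]

\medskip
IV. \emph{Suppose that $H$ has nonabelian socle and is not large base.} We go through the cases of Lemma \ref{lem:known}. In (a), we have $k(H)<3\mu/2\leq T(\mu)$, as $\mu\geq6$. In (b), either $k(H)<T(6)$, or $\mu\geq8$ and $k(H)\leq3\mu+2\leq T(\mu)$. In (c), and in (d) with $n\geq48$, we have $k(H)<n^{1.9}\leq2^{n/4-1}\leq T(\mu)$.

There remains (d) with $9\leq n<48$. If $r\geq2$, then $n=36$, since the groups with $n=25$ are large base. Now $H\leq\PGL_2(5)\wr\SSS_2$ embeds in $\SSS_{10}$, so $k(H)\leq55$, while $\mu\geq12$. We may thus assume that $r=1$. The class numbers quoted below are from \cite{Atlas}.

Let $d=2$, so that $8\leq q\leq43$. If $q\leq13$, then $k(H)\leq15<T(6)$. Let $q\geq16$. An element fixing three points is conjugate to a field automorphism, so $\mu\geq q-\sqrt q\geq12$. Both $\PSL_2(q)$ and $\PGL_2(q)$ have at most $q+2$ classes. Hence $k(H)\leq(q+2)\,|\mathrm{Aut}(\mathbb F_q)|\leq170<T(12)$.

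For $d\geq3$, applying \eqref{eq:gal} to the socle gives the following bounds.
\[
\begin{array}{c|cccccc}
(d,q)&(3,3)&(4,2)&(3,4)&(3,5)&(5,2)&(4,3)\\ \hline
n&13&15&21&31&31&40\\
k(H)\leq&12&14&30&30&27&58
\end{array}
\]
Since $\mu\geq\max\{6,n/3\}$, we have $k(H)\leq T(\mu)$ in every column.
\end{proof}

\section{Semiprimitive groups}\label{sec:semi}

It remains to treat the semiprimitive groups which are not primitive. We do so by applying Theorem \ref{thm:main}(i), with $k=3$, to the action on a block system.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By Theorem \ref{thm:prim} and the first table in its proof, we may assume that $H$ preserves a system $\Sigma$ of $m\geq2$ blocks of size $b\geq2$. The kernel $K$ of $H$ on $\Sigma$ is intransitive, hence semiregular, so $|K|$ divides $b$. Put $Q:=H/K$.

For the regular groups $C_4$, $V_4$, $C_6$ and $\SSS_3$, formula \eqref{eq:two} gives $k(G)=13$, $16$, $28$ and $28$. We may therefore assume that $m\geq3$ whenever $|K|=b\leq3$.

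Fix $(x,y)\in\cC(Q)$, and let $m-\delta$ be the number of orbits of $\langle x,y\rangle$ on $\Sigma$. By a \emph{lift} we mean a pair in $\cC(H)$ which maps to $(x,y)$. Put
\[
R:=\frac1{|K|}\sum_{\text{lifts }(g,h)}2^{-\ind(g,h)}.
\]
We claim that $R\leq3^{-\delta}$. Granting this, \eqref{eq:two}, Lemma \ref{lem:formula} and Theorem \ref{thm:main}(i) give
\[
\frac{k(G)}{2^n}\leq\frac1{|Q|}\sum_{\cC(Q)}3^{-\delta}=\frac{k(C_3\wr Q)}{3^m}\leq1.
\]

Suppose first that $\delta=0$. The lifts lie in $K\times K$, and all but $(1,1)$ have $\ind\geq n/2$. Since $|K|+1\leq n/2+1\leq2^{n/2}$, we have
\[
R\leq\frac{1+(|K|^2-1)2^{-n/2}}{|K|}\leq1.
\]

Now let $\delta\geq1$. For a lift $(g,h)$, the union of the blocks in an $\langle x,y\rangle$-orbit contains at most $b$ orbits of $\langle g,h\rangle$. Thus $\ind(g,h)\geq b\delta$, and $R\leq|K|\,2^{-b\delta}$. This proves the claim whenever $|K|\leq(2^b/3)^\delta$. The only other cases have $|K|=b$ and $(b,\delta)\in\{(2,1),(3,1),(2,2)\}$.

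Let $\delta=1$ and $|K|=b\leq3$. As $m\geq3$, some block $\Delta$ is fixed by $x$ and $y$. Since $K$ is faithful on $\Delta$, at most one lift fixes $\Delta$ pointwise, and every other lift has $\ind\geq b+1$. Hence
\[
R\leq\frac1{b\,2^b}\Big(1+\frac{b^2-1}2\Big)\leq\frac5{16}<\frac13.
\]

Finally, let $\delta=b=|K|=2$. We may assume that a lift $(g,h)$ exists. As $K$ is central, all four pairs in $Kg\times Kh$ are then lifts. Take any $\Delta\in\Sigma$. Its $\langle x,y\rangle$-orbit has length at most $3$, so two of $\Delta,\Delta^x,\Delta^y,\Delta^{xy}$ coincide. Thus one of the words $g$, $h$, $gh$, $gh^{-1}$ fixes $\Delta$. This word interchanges the two points of $\Delta$ for exactly two of the four lifts. Each of these two lifts generates a group which is transitive on the union of the blocks in the orbit of $\Delta$, and so has $\ind\geq5$. Therefore
\[
R\leq\frac12\Big(\frac2{16}+\frac2{32}\Big)=\frac3{32}<\frac19.
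\]
This establishes the claim and finishes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T. C. Burness and R. M. Guralnick, Fixed point ratios for finite primitive groups and applications, \emph{Adv. Math.} \textbf{411} (2022), 108778.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Er} P. Erd\H{o}s, On an elementary proof of some asymptotic formulas in the theory of partitions, \emph{Ann. of Math.} \textbf{43} (1942), 437--450.

\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} \textbf{133} (2015), 251--260. Numbering as in arXiv:1407.5827.

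\bibitem{GG} D. Garzoni and N. Gill, On the number of conjugacy classes of a primitive permutation group, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{153} (2023), 115--136. Numbering as in arXiv:2012.05547.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, The non-coprime $k(GV)$ problem, \emph{J. Algebra} \textbf{293} (2005), 185--242.

\bibitem{HH} F. Hirzebruch and T. H\"ofer, On the Euler number of an orbifold, \emph{Math. Ann.} \textbf{286} (1990), 255--260.

\bibitem{HMM} N. N. Hung, A. Mar\'oti and J. Mart\'{\i}nez Madrid, Wreath products and the non-coprime $k(GV)$ problem, arXiv:2412.20208.

\bibitem{Ke} T. M. Keller, Fixed conjugacy classes of normal subgroups and the $k(GV)$-problem, \emph{J. Algebra} \textbf{305} (2006), 457--486. Numbering as in arXiv:math/0504574.

\bibitem{KR} L. G. Kov\'acs and G. R. Robinson, On the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{160} (1993), 441--460.

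\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{198} (1997), 538--562.

\bibitem{LS} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} (3) \textbf{63} (1991), 266--314.

\bibitem{Ma} A. Mar\'oti, Bounding the number of conjugacy classes of a permutation group, \emph{J. Group Theory} \textbf{8} (2005), 273--289.

\bibitem{S} P. Schmid, \emph{The Solution of the $k(GV)$ Problem}, Imperial College Press, 2007.

\bibitem{Sims} C. C. Sims, Computational methods in the study of permutation groups, in \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970, 169--183.

\end{thebibliography}

\end{document}
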